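# Least-squares receivers with orthogonal training and diagonal loading: a channel-uniform SINR law and a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peacock, Collings and Honig related the SINR of the adaptive least-squares receiver to that of the MMSE receiver, for i.i.d. training without diagonal loading. They left open whether an analogous relation holds with orthogonal training or loading. We show that no relation through the stream's own MMSE SINR exists in those cases, and we find the relation that does hold. It covers arbitrary windows and has error $n^{-1/2+o(1)}$ after $n$ training symbols. Without loading, the error bound is uniform over all channels and noise levels. We also determine when orthogonal training beats i.i.d. training on every channel. For the unloaded receiver with a rectangular window, the threshold is twice the receive dimension.

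## 1. Model and known results

The receiver observes $Y=HX+N$. The channel $H\in\mathbb C^{M\times K}$ is deterministic, with columns $h_k$; random channels are covered by conditioning. The noise $N$ has i.i.d. $\mathcal{CN}(0,1)$ entries, so the SNR is absorbed into $H$. The $K\times n$ training matrix $X$ is independent of $N$ and is of one of two types.

* **(I) Independent.** The entries are independent, with mean 0, variance 1 and each moment uniformly bounded. Put $\theta=0$.
* **(O) Orthogonal.** With $L=\max(K,n)$, the matrix $X/\sqrt L$ is a $K\times n$ block of an $L\times L$ Haar unitary matrix. Put $\theta=n/L$.

Fix a window $W=\operatorname{diag}(w_1,\dots,w_n)$ with $0\le w_t\le1$, and a loading $\lambda\ge0$. The trained and semi-blind filters for stream $k$ are
$$g^{\rm tr}=\big(\tfrac1nYWY^*+\lambda\big)^{-1}\tfrac1nYWX^*e_k,\qquad g^{\rm sb}=\big(\tfrac1nYWY^*+\lambda\big)^{-1}h_k .$$
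With $\Gamma_k=HH^*-h_kh_k^*$, put
$$\mathrm{SINR}_k(g)=\frac{|h_k^*g|^2}{g^*(\Gamma_k+I)g},\qquad \rho_k(s)=h_k^*(\Gamma_k+s)^{-1}h_k .$$
Thus $\rho_k(s)$ is the MMSE SINR at noise level $s$, and $\mathrm{SINR}_k(g)\le\rho_k(1)$ for every $g$.

**The known relation.** Extending Xiao and Honig [2], Peacock, Collings and Honig [1, Theorem 4] showed that for i.i.d. training and $\lambda=0$, in the large-system limit,
$$\frac1{\mathrm{SINR}^{\rm tr}_k}=\frac{\zeta}{\rho_k(1)}+\frac{\zeta-1}{\rho_k(1)^2},\qquad \frac1{\mathrm{SINR}^{\rm sb}_k}=\frac{\zeta}{\rho_k(1)}+\zeta-1. \tag{1}$$
Here $\zeta$ depends only on $M/n$ and the window. They assume bounded channels with convergent spectra, and either a random precoder or unitarily invariant training.

For orthogonal training or $\lambda>0$, they characterize the limit by a system in 26 scalar unknowns, with no rate and no proof of uniqueness. They pose the existence of an analogue of (1) as an open problem.

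**Other work.** Independent training is now well understood. See [4, 5] for loaded beamformers, [6, 7] for ridge regression including non-asymptotic bounds, and [8] for linear denoisers. These results do not cover orthogonal training.

Resolvent estimates for information-plus-noise matrices [9] apply conditionally on $X$. They require a bounded signal matrix and positive loading, and their answer depends on $X$. Kausik, Srivastava and Sonthalia [10] give explicit risks for deterministic training signals of fixed rank. The effects found below appear when the rank is proportional to $n$. To my knowledge, [1] has remained the best result for orthogonal training in that regime.

## 2. New results

Fix $\delta\in(0,1)$, and let $\mu_1,\dots,\mu_M$ be the eigenvalues of $HH^*$. Call $j$ *loaded* if $\lambda\ge\delta(1+\mu_j)$. Let $m$ be the number of unloaded indices, and let $J=\{t:w_t\ge\delta\}$. We assume
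$$K,M\le n/\delta,\qquad \lambda\le1/\delta,\qquad |J|\ge m+\delta n. \tag{A}$$
For $\lambda=0$ we have $m=M$, so (A) places no restriction on the entries of $H$. If $\lambda$ is bounded below and $\|H\|$ is bounded, then $m=0$ for small $\delta$, so $n<M$ is allowed.

Put $\gamma=M/n$ and
$$f_i(s)=\frac1n\sum_{j}\Big(\frac{\mu_j}{s+\mu_j}\Big)^i,\quad \Omega(r)=\frac1n\sum_t\frac{w_t}{1+w_tr},\quad \psi(r)=r\Omega(r),\quad x(r)=\frac{\Omega(r)}{\Omega(r)+\lambda}.$$
Let $r,s>0$ solve
$$s\,x(r)=1-\theta f_1(s),\qquad \psi(r)=x(r)\gamma+(1-x(r))f_1(s). \tag{2}$$
Evaluating all functions at this solution, set
$$d=\theta f_1,\quad D=1-2d+\theta f_2,\quad u_1=f_1-f_2,\quad u_0=\gamma-2f_1+f_2,\quad \zeta=\frac{\Omega}{\psi'},\quad \beta=\frac{\zeta-1}{\psi}.$$
Define $A,B$ by the linear equations
$$(1-\theta u_1/s)A-DB=2d,\qquad A+\beta x(1-x)(u_0A+su_1B)=\zeta-\beta df_1. \tag{3}$$
For stream $k$, write $\rho=\rho_k(s)$, $\nu=-\rho_k'(s)$ and $\iota=\rho-s\nu$. All three are nonnegative. When $h_k\neq0$, define
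$$\boxed{\;\mathcal I^{\rm tr}_k=\frac{A\nu+B\iota}{\rho^2}+\frac{B-1}{\rho^2},\qquad \mathcal I^{\rm sb}_k=\frac{A\nu+B\iota}{\rho^2}+B-1.\;} \tag{4}$$

**Theorem 1.** Assume (A), with training (I) or (O). Then (2) and (3) have unique solutions. Let $\kappa,\alpha>0$ and $n\ge n_0$. With probability at least $1-n^{-\alpha}$, every stream with $\rho_k(1)\ge\delta$ satisfies
$$\Big|\frac1{\mathrm{SINR}^{\rm tr}_k}-\mathcal I_k^{\rm tr}\Big|\le\frac{n^{-1/2+\kappa}}{\rho_k(1)},\qquad \Big|\frac1{\mathrm{SINR}^{\rm sb}_k}-\mathcal I_k^{\rm sb}\Big|\le n^{-1/2+\kappa}.$$
The number $n_0$ depends only on $\delta,\kappa,\alpha$ and the moment bounds in (I).

The first estimate bounds the relative error, however large the SNR is. The excluded streams have SINR below $\delta$ for every filter.

Since $f_1(s)=\frac1n\sum_k\rho_k(s)/(1+\rho_k(s))$ and $f_2=f_1+sf_1'$, formula (4) involves the channel only through the MMSE SINRs and their slopes at one effective noise level $s$. It is therefore the analogue of (1) asked for in [1].

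**Without loading.** If $\lambda=0$, then $x=1$ and $\psi(r)=\gamma$, so $\zeta$ is the constant of [1]. For $W=I$ it equals $n/(n-M)$. The remaining equations become
$$s=1-d,\qquad d=\theta f_1(1-d),\qquad A=\zeta-(\zeta-1)\frac{df_1}{\gamma},\qquad B=\frac As-\frac{2d}D. \tag{5}$$
For $\theta=0$ this recovers (1), for every deterministic channel and for discrete training symbols such as QPSK. The main new content of Theorem 1 is case (O).

In the next theorem, $\mathcal I_{\rm O}$ and $\mathcal I_{\rm I}$ denote (4) under the two kinds of training, for either receiver. Smaller values are better.

**Theorem 2 (sharp threshold).** Assume (A) and $\lambda=0$.

(a) If $\zeta\le2$, then for every channel and every stream with $h_k\ne0$,
$$\mathcal I_{\rm O}\le(1-d^2/2)\,\mathcal I_{\rm I},$$
where $d>0$ is given by (5) in case (O).

(b) For $1\le l\le\min(M,K/2)$, let $H_l=\sqrt{\mu/2}\,[E,E,0]$, where $E$ is an $M\times l$ isometry. For each of the $2l$ active streams,
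$$\lim_{\mu\to\infty}(\mathcal I_{\rm O}-\mathcal I_{\rm I})=\frac{2l}{L-l}\Big(\zeta-2-(\zeta-1)\frac lM\Big). \tag{6}$$

Suppose $K$ and $M$ are proportional to $n$ and $\zeta$ tends to a limit above 2. If $l$ is a small fixed fraction of $M$, then (6) is bounded below by a positive constant. Orthogonal training is then *worse* for every active stream. Theorem 1 is uniform in $H$, so this holds for the actual SINRs as well. For $W=I$, the threshold $\zeta=2$ is $n=2M$.

**Theorem 3 (the MMSE SINR alone is not enough).** Fix dimensions, a window and a loading for which (A) holds for some channel, with $K,M\ge\delta n$ and $n$ large. Suppose either that $\lambda\ge\delta$, or that $\lambda=0$ and the training is orthogonal. Then there are two channels, satisfying (A) with $\delta/2$ in place of $\delta$, that have the same $\rho_1(1)\in[\frac12,1]$ but whose values of $\mathcal I_1^{\rm tr}$ differ by at least $c(\delta)>0$.

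**Remarks.**

1. If $W=I$ and $K\le n$, the results for (O) hold for every fixed $X$ with $XX^*=nI$, such as Hadamard or Fourier pilots. Indeed, multiplying $X$ and $N$ on the right by one Haar matrix leaves both filters unchanged.

2. Take (O), $W=I$, $\lambda=0$ and $H$ of full column rank, and let the SNR tend to infinity. Then (5) gives
$$\frac{1}{\rho_k(1)\,\mathcal I_k^{\rm tr}}\to\frac{1-M/n}{1-(K/n)^2}.$$
For $K=1$, the exact high-SNR law of $\mathrm{SINR}^{\rm tr}/\rho_1(1)$ is the $\mathrm{Beta}(n-M+1,M-1)$ law of Reed, Mallett and Brennan [3]. It fluctuates on the scale $n^{-1/2}$ when $M$ is proportional to $n$, so the exponent $1/2$ in Theorem 1 is optimal.

3. A remark after Theorem 4 of [1] expresses first-order moments under orthogonal training through MMSE quantities at the true noise level. By (14) below, these quantities must instead be evaluated at $s=1-d<1$.

**Methods.** I use integration by parts with Poincaré inequalities [11], leave-one-out expansions [12], differentiation of deterministic equivalents as in [6], and a barrier argument adapted from [13, 14]. Uniformity in $H$ comes from the reformulation in Section 4, where $H$ enters only through a subspace.

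Constants $c,C>0$ depend only on $\delta$ and the moment bounds. "With overwhelming probability" (w.o.p.) means with probability at least $1-C_\alpha n^{-\alpha}$ for every $\alpha$.

## 3. The scalar equations

**Lemma 4.** System (2) has a unique solution, and it satisfies
$$0\le r\le C,\qquad c\le s\le C,\qquad 1-\theta f_1(s)\ge c. \tag{7}$$
If $(\tilde r,\tilde s)$ obeys bounds of the form (7) and solves (2) up to errors $O(\eta)$, then $|\tilde r-r|+|\tilde s-s|=O(\eta)$. System (3) has bounded coefficients and determinant at least $c$.

*Proof.* Put $\chi(s)=(1-\theta f_1(s))/s$. In case (I), $\chi(s)=1/s$. In case (O),
$$\chi(s)=\frac1L\sum_{j\le L}\frac1{s+\tilde\mu_j},$$
where the $\tilde\mu_j$ are the nonzero $\mu_j$ padded with zeros. In both cases $\chi$ decreases strictly to 0, and Cauchy–Schwarz gives
$$-s^2\chi'(s)=1-2\theta f_1+\theta f_2\ge(1-\theta f_1)^2. \tag{8}$$

*Existence and uniqueness.* The function $s(r)=\inf\{s>0:\chi(s)\le x(r)\}$ is continuous and nondecreasing. Extend $f_1$ to $s=0$ by continuity. Since $f_1\le\gamma$ and $x$ is nonincreasing, the function
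$$F(r)=\psi(r)-x(r)\gamma-(1-x(r))f_1(s(r))$$
is strictly increasing.

We have $F(0)<0$. We also have $F(\infty)>0$: for $\lambda=0$ this follows from (A), and for $\lambda>0$ it follows from $x(r)\to0$ and $s(r)\to\infty$. So $F$ has exactly one zero.

At that zero, $s(r)>0$. Otherwise $\chi(0+)<\infty$, which forces $\operatorname{rank}H=L\ge n$. Then $\gamma\ge f_1(0)\ge1>\psi$, so $F<0$.

*Bounds.* In this paragraph put $\omega=\Omega(r)$ and $p=\omega/(1-d)$, so that $s=(\omega+\lambda)/p$. By (2), $d\le f_1\le\psi$. Also $1-\psi=\frac1n\sum_t(1+w_tr)^{-1}\ge\omega$. Hence $p\le1$ and $s\ge\lambda$.

It follows that $s/(s+\mu_j)\ge\delta/2$ for loaded $j$. In case (O), at least $L-m\ge\delta L$ of the $\tilde\mu_j$ are zero or loaded. So in both cases $1-d=s\chi(s)\ge\delta^2/2$, and therefore $p\le C/r$. The second equation in (2) now gives
$$\frac{|J|}n-\frac1{\delta r}\le\psi(r)=\frac1n\sum_j\frac{p\mu_j+\omega}{p\mu_j+\omega+\lambda}\le\frac mn+\frac{\gamma p}{\delta}\le\frac mn+\frac Cr .$$
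By (A), $r\le C$. Hence $\Omega,\psi',x\ge c$, and (7) follows. Also $\beta=-\Omega'/(\Omega\psi')\in[c,C]$.

*Stability.* Let $F_1=x(r)-\chi(s)$ and $F_2=\psi-x\gamma-(1-x)f_1$. On the segment joining $(r,s)$ to $(\tilde r,\tilde s)$, all first derivatives are bounded. Using (8),
$$\partial_sF_1\ge c,\qquad \partial_rF_1\le0,\qquad \partial_sF_2\ge0,\qquad \partial_rF_2\ge c.$$
The Jacobian averaged over the segment satisfies the same inequalities, so it has a bounded inverse.

*The linear system.* We have $u_0,u_1\ge0$ and $s-\theta u_1\ge1-d-\theta u_1=D$. Thus the determinant of (3) is at least $D$, and $D\ge c$ by (8). ∎

## 4. A bounded reformulation

Let $\Pi_1,\Pi_0$ be the projections of $\mathbb C^K\oplus\mathbb C^M$ onto its first and second summands. Put
$$Z=\frac1{\sqrt n}\begin{pmatrix}X\\N\end{pmatrix},\qquad S=ZWZ^*,\qquad V=\begin{pmatrix}H^*\\I_M\end{pmatrix},\qquad \mathcal V=\operatorname{ran}V.$$
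For $\epsilon\ge0$, define
$$\Sigma=S+\lambda\Pi_0+\epsilon I,\qquad Q=V(V^*\Sigma V)^{-1}V^*,\qquad R=I-Q\Sigma .$$
The matrix $Q$ is the inverse of the compression of $\Sigma$ to $\mathcal V$, extended by zero. We have $RV=0$ and $V^*\Sigma R=0$. Under any variation of $\Sigma$,
$$\mathrm dG=-Q(\mathrm d\Sigma)G\quad\text{for }G\in\{Q,R\},\qquad \mathrm d(\Sigma R)=R^*(\mathrm d\Sigma)R. \tag{9}$$

Let $e=(e_k,0)$. At $\epsilon=0$ we have $V^*\Sigma V=\frac1nYWY^*+\lambda$, so $Vg^{\rm sb}=Qe$ and $Vg^{\rm tr}=e-Re$. Since $e^*Vg=h_k^*g$ and $\|Vg\|^2=g^*(HH^*+I)g$,
$$\frac1{\mathrm{SINR}_k^{\rm tr}}=\frac{\|Re\|^2-|e^*Re|^2}{|1-e^*Re|^2},\qquad \frac1{\mathrm{SINR}_k^{\rm sb}}=\frac{\|Qe\|^2}{(e^*Qe)^2}-1. \tag{10}$$

If $y_j$ are orthonormal eigenvectors of $HH^*$, the vectors $Vy_j/\sqrt{1+\mu_j}$ form an orthonormal basis of $\mathcal V$. In this basis the form $\lambda\Pi_0$ is diagonal, with entries $\lambda/(1+\mu_j)$. Let $\mathcal V'$ be the span of the $m$ unloaded basis vectors. Decompose $v\in\mathcal V$ orthogonally as $v'+v''$ with $v'\in\mathcal V'$. Then
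$$\lambda\, v^*\Pi_0v\ge\delta\|v''\|^2. \tag{11}$$

We use three standard facts, with $\alpha\ge2$ arbitrary.

* **(F1)** $\|Z\|\le C$ w.o.p., and $\|Z\|$ is bounded in $L^\alpha$. For independent entries this follows from Latała's bound [15] and Talagrand's convex concentration inequality, after truncating the entries at $n^{1/4}$. In case (O), $\|X\|\le\sqrt L$.
* **(F2)** Let $\xi$ have independent centered entries with variance 1 and bounded moments. For deterministic $F$, $\|\xi^*F\xi-\operatorname{tr}F\|_{L^\alpha}\le C_\alpha\|F\|_{\rm HS}$ [12, Lemma B.26].
* **(F3)** In case (O), smooth functions of $Z$ satisfy $\|F-\mathbb EF\|_{L^\alpha}\le C_\alpha n^{-1/2}\|\nabla F\|_{L^\alpha}$. This follows by [17] from the log-Sobolev inequalities for Gaussian measure and for $U(L)$, the latter with constant $O(1/L)$ [16].

**Lemma 5.** With overwhelming probability, $v^*\Sigma v\ge c\|v\|^2$ for all $v\in\mathcal V$ and all $\epsilon\ge0$. This remains true if any one $w_t$ is replaced by zero.

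*Proof.* Remove any one element from $J$. Let $Z'$ consist of the remaining $n'\ge m+\delta n/2$ columns of $Z$ indexed by $J$. It suffices to prove that w.o.p.
$$\|Z'^*v\|\ge c\|v\|\qquad\text{for all }v\in\mathcal V'. \tag{12}$$
Indeed, (F1), (11) and (12) give $\|v\|\le C(\|Z'^*v\|+\|v''\|)\le C(v^*\Sigma v)^{1/2}$ on $\mathcal V$. We may assume $m\ge1$.

*Case (O).* Any $n'\le L-1$ coordinates of a uniform point on the sphere of radius $\sqrt L$ in $\mathbb C^L$ have density
$$\frac{(L-1)!}{(L-n'-1)!\,(\pi L)^{n'}}\Big(1-\frac{\|y\|^2}L\Big)^{L-n'-1}\le\pi^{-n'}\qquad(\|y\|^2<L).$$
The same bound holds for a standard complex Gaussian vector.

For a unit vector $v=(v_1,v_0)$, we have $\sqrt n\,Z^*v=X^*v_1+N^*v_0$. The two terms are independent, and one of $v_1,v_0$ has squared norm at least $1/2$. Hence $\sqrt n\,Z'^*v$ has density at most $(2/\pi)^{n'}$, and
$$\mathbb P(\|Z'^*v\|\le2a)\le\frac{(8a^2n)^{n'}}{n'!}\le(8a^2)^{n'}\exp(n).$$
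Take an $(a/C)$-net of the unit sphere of $\mathcal V'$ with at most $(3C/a)^{2m}$ points. The union bound is at most $C^na^{\delta n}$, which is below $\exp(-n)$ for a small constant $a$. Together with (F1), this proves (12).

*Case (I).* Let $\xi_1,\dots,\xi_{n'}\in\mathbb C^m$ be the projections of the columns of $\sqrt nZ'$ onto $\mathcal V'$, written in an orthonormal basis. They are independent and isotropic, and they satisfy the inequality in (F2). Put $\phi=4/\delta$. For an $m\times m$ matrix $T\succeq0$, define
$$\Psi(T)=\max\big\{\ell-\sqrt n\operatorname{tr}(T-\ell)^{-1}:\ \ell<\lambda_{\min}(T),\ \operatorname{tr}(T-\ell)^{-1}\le\phi\big\}.$$
Then $\Psi(T)\le\lambda_{\min}(T)$ and $\Psi(0)\ge-m/\phi-\phi\sqrt n$.

Let $\ell$ be the maximizer and $F=(T-\ell)^{-1}$. The left derivative of the objective at $\ell$ is nonnegative, so $\|F\|\le\|F\|_{\rm HS}\le n^{-1/4}$. For a new vector $\xi$, put
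$$b=\frac{\xi^*F^2\xi}{\operatorname{tr}F^2},\qquad y=\frac b{1+\xi^*F\xi},\qquad \sigma=\frac y{1+y\|F\|}=\frac{b}{1+\xi^*F\xi+b\|F\|}.$$
The matrix $F_+=(T+\xi\xi^*-\ell)^{-1}$ satisfies $0\prec F_+\preceq F$ and $\operatorname{tr}F_+=\operatorname{tr}F-y\operatorname{tr}F^2$. Since $\sigma\|F\|<1$,
$$\operatorname{tr}(T+\xi\xi^*-\ell-\sigma)^{-1}\le\operatorname{tr}F_++\frac{\sigma}{1-\sigma\|F\|}\operatorname{tr}F_+^2\le\operatorname{tr}F .$$
Thus $\ell+\sigma$ is feasible for $T+\xi\xi^*$, and $\Psi(T+\xi\xi^*)\ge\Psi(T)+\sigma$.

By (F2), $b$ has mean 1 and bounded moments, and $\xi^*F\xi=\operatorname{tr}F+O_{L^\alpha}(n^{-1/4})$. So $\sigma\in[0,b]$ has bounded moments, and $\mathbb E\sigma\ge(1+\phi)^{-1}-Cn^{-1/4}$.

Now add the $\xi_t$ one at a time, and apply Burkholder's inequality to the conditionally centered increments $\sigma$. With overwhelming probability,
$$\lambda_{\min}\Big(\sum_t\xi_t\xi_t^*\Big)\ge\frac{n'}{1+\phi}-\frac m\phi-Cn^{3/4}\ge\frac n{\phi(1+\phi)}-Cn^{3/4}.$$
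This proves (12). ∎

From now on we work at $\epsilon=1/n$. There $\|Q\|\le n$ always. Lemma 5 and (F1) therefore show that $\|Q\|$ and $\|R\|$ are bounded in every $L^\alpha$. By (9), w.o.p. both matrices are within $C/n$ of their values at $\epsilon=0$.

## 5. Approximate identities

A dot denotes $\partial/\partial\epsilon$. For a possibly random scalar or matrix function $F$ of $\epsilon$, write $F=O_*(\eta)$ if, at $\epsilon=1/n$, both $\|F\|$ and $\|\dot F\|$ are $O(\eta)$ in every $L^\alpha$. Write $F\simeq F'$ if $F-F'=O_*(n^{-1/2})$. By this definition, **relations $\simeq$ may be differentiated once**.

These bounds multiply, by Hölder's inequality. They also pass to expectations, since $\|Q\|\le1/\epsilon$ justifies differentiating under $\mathbb E$.

Let $\tau=\frac1n\operatorname{tr}$ and $q_i=\mathbb E\,\tau(\Pi_iQ)\ge0$.

**Proposition 6.** There are deterministic real functions $p,\omega=O_*(1)$, both at least $c$, such that the following hold with $\tilde r=q_0+pq_1/\omega$ and $G\in\{Q,R\}$.

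(a) $\mathbb E[SG]\simeq(p\Pi_1+\omega\Pi_0)\,\mathbb EG$.

(b) $\omega\simeq p(1-\theta pq_1)$ and $\omega\simeq\Omega(\tilde r)$.

(c) For deterministic unit vectors $a,b$, we have $a^*Gb\simeq\mathbb E\,a^*Gb$ and $\|Gb\|^2\simeq\mathbb E\|Gb\|^2$.

### Proof in case (O)

*Concentration.* Let $F$ be a polynomial of bounded size in $Z$, $Z^*$, $Q$, $\Sigma$ and bounded constant matrices. By (9), $\dot F$ has the same form. Also by (9), the gradient of $a^*Fb$ with respect to $Z$ is bounded by a polynomial in $\|Z\|$ and $\|Q\|$.

Hence (F3) gives $a^*Fb\simeq\mathbb E\,a^*Fb$, which proves (c). Averaging diagonal entries gives $\tau F\simeq\mathbb E\,\tau F$.

*Integration by parts.* Write $\partial_{it},\bar\partial_{it}$ for the derivatives in $Z_{it},\bar Z_{it}$. For a smooth scalar function $F$ with polynomially bounded derivatives,
$$\mathbb E[Z_{it}F]=\frac1n\mathbb E[\bar\partial_{it}F]-\mathbf 1_{i\le K}\frac\theta n\sum_{j\le K}\sum_{u\le n}\mathbb E[Z_{iu}Z_{jt}\,\partial_{ju}F]. \tag{13}$$
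For $i>K$ this is Gaussian integration by parts. For $i\le K$, write $Z_{it}=U_{it}/\sqrt\theta$ with $U$ Haar. Left invariance, extended complex-linearly, shows that the derivation
$$\sum_{u\le L}\Big(U_{iu}\frac{\partial}{\partial U_{ju}}-\bar U_{ju}\frac{\partial}{\partial\bar U_{iu}}\Big)$$
maps every smooth function to one of mean zero. Apply it to $U_{jt}F$, sum over $j\le L$, and use $\sum_jU_{jt}\bar U_{ju}=\mathbf 1_{t=u}$. This gives (13).

Put $\Phi_G=WZ^*G$, $\Phi=\Phi_Q$ and $P=W-\Phi ZW$. By (9), the entries of $\Phi_G$ satisfy
$$\bar\partial_{it}(\Phi_G)_{ab}=P_{at}G_{ib},\qquad \partial_{ju}(\Phi_G)_{ab}=-\Phi_{aj}(\Phi_G)_{ub}.$$
Let $\hat d=\theta\,\tau(\Pi_1SQ)$. Applying (13) to the entries of $SG=Z\Phi_G$ and of $\Phi\Pi_iZ$ gives the exact identities
$$\begin{aligned}
\mathbb E[SG]&=\mathbb E[\tau(P)\,G]+\mathbb E[\hat d\,\Pi_1SG],\\
\mathbb E[\Phi\Pi_0Z]&=\mathbb E[\tau(\Pi_0Q)\,P],\\
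\mathbb E[\Phi\Pi_1Z]&=\mathbb E[\tau(\Pi_1Q)\,P]+\mathbb E[\hat d\,\Phi\Pi_1Z].
\end{aligned}$$

Set $\omega=\mathbb E\,\tau P$ and $\tilde d=\mathbb E\hat d$. Both are $O_*(1)$. The number $\tilde d$ is real. Indeed, by unitary invariance it depends only on the singular values of $H$, and for real $H$, conjugating $Z$ conjugates $\hat d$.

By concentration, the first identity becomes
$$(I-\tilde d\,\Pi_1)\,\mathbb E[SG]\simeq\omega\,\mathbb EG.$$
Taking $G=Q$ and applying $\theta\tau(\Pi_1\,\cdot\,)$ gives $(1-\tilde d)\tilde d\simeq\theta\omega q_1$.

*Nondegeneracy.* Completing the square gives
$$y^*Py=\min_{v\in\mathcal V}\big[(y-Z^*v)^*W(y-Z^*v)+v^*(\lambda\Pi_0+\epsilon)v\big]\ge0.$$
The vectors $y$ supported on $J$ and orthogonal to $Z^*\mathcal V'$ form a space of dimension at least $\delta n$. For a unit vector $y$ in this space, (11) shows that the bracket is at least
$$\delta|1-y^*Z^*v''|^2+\delta\|v''\|^2\ge\frac{\delta}{1+\|Z\|^2}.$$
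Hence $\omega\ge c$.

Next, Cauchy–Schwarz gives $|\tau(\Pi_1SQ)|^2\le\tau(SQS)\,\tau(\Pi_1Q)$, so $\tilde d^2\le C\theta q_1$. Therefore $(1-\tilde d)\tilde d\ge c\tilde d^2-Cn^{-1/2}$. For large $n$ this keeps $1-\tilde d$ above a positive constant.

*Conclusion.* Put $p=\omega/(1-\tilde d)$. Then (a) holds. Also $\tilde d\simeq\theta pq_1$, which is the first relation in (b).

The other two exact identities give $\mathbb E[\Phi Z]\simeq\tilde r\,\mathbb EP$. By the definition of $P$, it follows that $(\mathbb EP)(I+\tilde rW)\simeq W$. Multiplying by $(I+\tilde rW)^{-1}$ and taking the trace gives $\omega\simeq\Omega(\tilde r)$. ∎

### Proof in case (I)

Put $\tilde r=q_0+q_1$ and $p=\omega=\Omega(\tilde r)$. Then $\omega\ge c$ and (b) holds.

Let $z_t$ be the $t$-th column of $Z$, and let $Q_t,G_t$ be defined with $w_t$ replaced by zero. They are independent of $z_t$, and they are $O_*(1)$ by Lemma 5. With $\pi_t=w_t/(1+w_tz_t^*Q_tz_t)$, the rank-one update formula gives
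$$G=G_t-\pi_tQ_tz_tz_t^*G_t,\qquad w_tz_t^*G=\pi_tz_t^*G_t .$$
By (F2), $z_t^*y=O_*(n^{-1/2})$ whenever $y=O_*(1)$ is independent of $z_t$. Hence removing column $t$ changes each of $a^*Gb$, $\|Gb\|^2$ and $\tau Q$ by $O_*(1/n)$.

Burkholder's inequality for the column-exposure martingale now gives (c) and $\tau Q\simeq\tilde r$. By (F2) again, $\pi_t\simeq w_t/(1+w_t\tilde r)$.

Finally,
$$a^*SGb=\sum_t\pi_t\,(a^*z_t)(z_t^*G_tb).$$
Each product $(a^*z_t)(z_t^*G_tb)$ is $O_*(1/n)$ and has mean $\frac1n\mathbb E\,a^*G_tb$. So $\mathbb E\,a^*SGb\simeq\Omega(\tilde r)\,\mathbb E\,a^*Gb$ uniformly in $a,b$. This is (a). ∎

## 6. Proof of Theorem 1

Uniqueness was proved in Lemma 4.

**Step 1: deterministic equivalents.** Put
$$\Delta=(p+\epsilon)\Pi_1+(\omega+\lambda+\epsilon)\Pi_0 .$$
Define $\bar Q,\bar R$ as $Q,R$, with $\Delta$ in place of $\Sigma$. Since $\Delta\succeq c$, both are $O_*(1)$. Proposition 6(a) says that $\mathbb E[\Sigma G]\simeq\Delta\,\mathbb EG$. Multiply this on the left by $\bar Q$, and use
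$$\bar Q\Sigma Q=\bar Q,\qquad \bar Q\Delta Q=Q,\qquad \bar Q\Sigma R=0,\qquad \bar Q\Delta R=R-\bar R.$$
We obtain
$$\mathbb EQ\simeq\bar Q,\qquad \mathbb ER\simeq\bar R,\qquad \mathbb E[\Sigma R]\simeq\Delta\bar R. \tag{14}$$
Differentiating the first and third relations with (9) gives, in operator norm,
$$\mathbb E\,Q^2=\bar Q\dot\Delta\bar Q+O(n^{-1/2}),\qquad \mathbb E\,R^*R=\bar R^*\dot\Delta\bar R+O(n^{-1/2}). \tag{15}$$
Here $\dot\Delta=\tilde B\Pi_1+\tilde A\Pi_0$, with $\tilde A=1+\dot\omega$ and $\tilde B=1+\dot p$.

**Step 2: identification of the scalars.** In this step, $\approx$ means equality of values up to $O(n^{-1/2})$. By (14),
$$q_i\simeq\frac1n\sum_{j=1}^M\frac{\mu_j^{\,i}}{(p+\epsilon)\mu_j+\omega+\lambda+\epsilon}\qquad(i=0,1). \tag{16}$$
Put $\tilde s=(\omega+\lambda)/p\in[c,C]$. Then $pq_1\approx f_1(\tilde s)$ and $(\omega+\lambda)q_0\approx\gamma-f_1(\tilde s)$. Proposition 6(b) gives
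$$\tilde s\,x(\tilde r)\approx\frac\omega p\approx1-\theta f_1(\tilde s),\qquad \psi(\tilde r)\approx pq_1+\omega q_0\approx x(\tilde r)\gamma+(1-x(\tilde r))f_1(\tilde s).$$
Since $\omega/p\ge c$, the pair $(\tilde r,\tilde s)$ obeys bounds of the form (7). Lemma 4 yields $\tilde r\approx r$ and $\tilde s\approx s$.

Differentiating (16) gives
$$-p^2\dot q_1\approx u_1\tilde A/s+f_2\tilde B,\qquad -(\omega+\lambda)^2\dot q_0\approx u_0\tilde A+su_1\tilde B .$$
Differentiating $\omega\simeq p-\theta p^2q_1$ therefore gives
$$\tilde A-1\approx(\tilde B-1)(1-2d)+\theta(u_1\tilde A/s+f_2\tilde B).$$
This is the first equation of (3).

For the second equation, Proposition 6(b) and (16) imply
$$\psi(\tilde r)\simeq pq_1+\omega q_0\simeq\gamma-\lambda q_0-\epsilon(q_0+q_1).$$
Differentiate this relation and $\omega\simeq\Omega(\tilde r)$, and eliminate the derivative of $\tilde r$. The result is
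$$\tilde A-1\approx\beta\omega\,(q_0+q_1+\lambda\dot q_0)\approx\beta(\psi-df_1)-\beta x(1-x)(u_0\tilde A+su_1\tilde B).$$
As $1+\beta\psi=\zeta$, this is the second equation of (3). By Lemma 4, $\tilde A\approx A$ and $\tilde B\approx B$.

**Step 3: the SINRs.** By Step 2, in (14) and (15) we may replace the value of $\Delta$ by $p(\Pi_1+s\Pi_0)$ and the value of $\dot\Delta$ by $B\Pi_1+A\Pi_0$. The cost is $O(n^{-1/2})$ in operator norm. After this replacement, with $g=(\Gamma_k+s)^{-1}h_k$,
$$\bar Qe=\frac{Vg}{p(1+\rho)},\qquad \bar Re=e-\frac{Vg}{1+\rho}.$$
The $e$-coordinate of $Vg$ is $\rho$. Its other $K-1$ coordinates in $\mathbb C^K$ have squared norm $g^*\Gamma_kg=\iota$. Its component in $\mathbb C^M$ has squared norm $\|g\|^2=\nu$.

Both $R$ and $\bar R$ vanish on $\mathcal V$. So in $Re$ and $\bar Re$ we may replace $e$ by its component $e_\perp$ orthogonal to $\mathcal V$, for which
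$$\|e_\perp\|^2=1-h_k^*(HH^*+I)^{-1}h_k=\frac1{1+\rho_k(1)}.$$

Put $\eta=n^{-1/2+\kappa/2}$; we may assume $\kappa<1/2$. Combine (14), (15), Proposition 6(c) and Markov's inequality, and return to $\epsilon=0$ as at the end of Section 4. With overwhelming probability,
$$\begin{aligned}
e^*Qe&=\frac{\rho}{p(1+\rho)}+O(\eta),&\qquad \|Qe\|^2&=\frac{B\rho^2+B\iota+A\nu}{p^2(1+\rho)^2}+O(\eta),\\
e^*Re&=\frac1{1+\rho}+O(\eta\|e_\perp\|),&\qquad \|Re\|^2&=\frac{B+B\iota+A\nu}{(1+\rho)^2}+O(\eta\|e_\perp\|^2).
\end{aligned}$$
Because $c\le s\le C$, we have $c\le\rho/\rho_k(1)\le C$. In particular $\rho\ge c$, so both denominators in (10) are bounded below. Since $\iota+s\nu=\rho$, the first numerator in (10) is $O(\|e_\perp\|^2)$ and the second is $O(1)$.

Substitution into (10) gives (4), with errors $O(\eta/\rho_k(1))$ and $O(\eta)$ respectively. A union bound over $k$ completes the proof. ∎

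## 7. Proofs of Theorems 2 and 3

**Proof of Theorem 2(a).** Put $a_t=w_tr/(1+w_tr)$, so that $\frac1n\sum_t a_t=\gamma$. By Cauchy–Schwarz,
$$1-\frac1\zeta=\frac{\sum_t a_t^2}{\sum_t a_t}\ge\gamma. \tag{17}$$
Since $f_1\ge d$, formula (5) gives $A\le\zeta(1-d^2)$. Since $D\le1-d$ and $\zeta\le2$, we also have $2d/D\ge\zeta d(1+d)$. Hence
$$A/s\le\zeta(1+d),\qquad B\le\zeta(1-d^2).$$

Let $y=s\nu/\rho\in[0,1]$. For $z\ge0$ and $s=1-d$,
$$\frac1{1+z}\le\frac1{s+z}-\frac{ds}{(s+z)^2},$$
because $s+z\ge s(1+z)$. Applying this to the eigenvalues of $\Gamma_k$ gives $\rho_k(1)\le\rho(1-dy)$. Therefore
$$\begin{aligned}
\frac{A\nu+B\iota}{\rho^2}&\le\frac\zeta{\rho_k(1)}(1-dy)\big(1+dy-d^2(1-y)\big)\\
&\le\frac{\zeta}{\rho_k(1)}\big(1-d^2y^2-d^2(1-y)^2\big)\le\frac{\zeta}{\rho_k(1)}\Big(1-\frac{d^2}2\Big).
\end{aligned}$$
Also $B-1\le(\zeta-1)(1-d^2)$ and $\rho\ge\rho_k(1)$. Comparing (4) with (1) term by term proves the claim for both receivers. ∎

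**Proof of Theorem 2(b).** The matrix $H_lH_l^*$ has $l$ eigenvalues equal to $\mu$, and the rest are zero. Each active stream has $\rho_k(s)=\mu/(2s+\mu)$. As $\mu\to\infty$,
$$\rho,\iota\to1,\qquad \nu\to0,\qquad f_1,f_2\to l/n.$$
So both expressions in (4) tend to the limit of $2B-1$.

In case (I), $B=\zeta$. In case (O), the limiting values are $d=l/L$ and $D=s=1-d$, and (5) gives
$$B-\zeta=\frac d{1-d}\Big(\zeta-2-(\zeta-1)\frac lM\Big).$$
This is (6). ∎

**Proof of Theorem 3.** First take $\lambda=0$ and orthogonal training. All the channels $H_l$ have $\rho_1(1)=\mu/(2+\mu)$, and hence the same $\mathcal I_{\rm I}$. For $l=1$, expression (6) is $O(1/n)$.

Let $l_0=\lfloor\frac12\min(M,K/2)\rfloor$. By (17), the brackets in (6) at $l_0$ and $2l_0$ differ by $(\zeta-1)l_0/M\ge c$. So at one of these two values of $l$, expression (6) has modulus at least $c$. Compare that channel with $H_1$, for large $\mu$.

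Now take $\lambda\ge\delta$ and either kind of training. Compare $H_1$ with a channel whose only nonzero column is $h_1$, with $\|h_1\|^2=\mu/(2+\mu)$. The two channels have the same $\rho_1(1)$. Both have rank one, so both satisfy (A) with $\delta/2$, and $f_1,f_2=O(1/n)$.

By Lemma 4, up to errors $O(1/n)$ they share the parameters
$$s=\frac1x\ge1+c,\qquad A=B=\frac{1+\beta x\gamma}{1+\beta x(1-x)\gamma}\ge1+c .$$
As $\mu\to\infty$, the triple $(\rho,\nu,\iota)$ tends to $(1,0,1)$ for the first channel and to $(1/s,1/s^2,0)$ for the second. Up to $O(1/n)$, the corresponding values of $\mathcal I_1^{\rm tr}$ are $2A-1$ and $A+(A-1)s^2$. They differ by $(A-1)(s^2-1)\ge c$. ∎
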